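\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Retracts of subdirect powers from inverse images]
{Obtaining retracts of finite subdirect powers \\ from inverse images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-paragraph proof of the theorem of Kearnes and Rasstrigin
that every subalgebra of a $2$-term supernilpotent algebra is a retract of
one of its finite subdirect powers. The subdirect power is an inverse image
of the subalgebra under a projection. An example shows that the number of
factors used is optimal.
\end{abstract}

\maketitle

\section{Introduction}

In 1970, P.~M.~Neumann \cite{neumann} showed that every subgroup of a finite
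nilpotent group $\mathbb A$ is a quotient of a finite subdirect power of
$\mathbb A$. He deduced this from a theorem of Vaughan-Lee
\cite{vaughan-lee} on characteristic subgroups. In the same year Bryant,
Bryce and Hartley \cite{bbh} reached this conclusion for any subgroup of a
finite group that supplements a nilpotent normal subgroup.

Kearnes and Rasstrigin \cite{kr} carried Neumann's theorem over to algebras
of any signature and cardinality that are supernilpotent for the $2$-term
higher commutator, and improved ``quotient'' to ``retract''. Theirs is the
only proof we know in this generality. It builds the subdirect power from a
selected set of generators, inside the algebra of cubes that defines
supernilpotence.

The point of this note is that nothing has to be built. The cubes whose last
entry lies in the given subalgebra already form the required algebra, and
this can be checked in four sentences directly from the definition of
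supernilpotence. Section~\ref{discussion} says exactly which steps of
\cite{kr} are removed and which are kept.

The note ends with an example, which is not needed for the proof. For each
$c\geq 1$ it provides an algebra such that
\begin{enumerate}
\item it has four elements and is supernilpotent of class at most $c$, and
\item one of its subalgebras is not a quotient of any subdirect power with
fewer than the $2^{c+1}-1$ factors that the proof uses.
\end{enumerate}

\section{Discussion}\label{discussion}

The result to be proved is \cite[Theorem~2.1]{kr}.

\begin{theorem}\label{main}
Let $\mathbb A$ be supernilpotent for the $2$-term higher commutator. Then
each subalgebra $\mathbb B\leq\mathbb A$ is a retract of some finite
subdirect power of $\mathbb A$.
\end{theorem}

As usual, algebras are nonempty. A \emph{finite subdirect power} of
$\mathbb A$ is a subalgebra of some $\mathbb A^m$, $m$ finite, that projects
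onto each factor. We call $\mathbb B$ a \emph{retract} of $\mathbb D$ if some
homomorphism $\mathbb D\to\mathbb B$ has a right inverse that is also a
homomorphism.

\subsection{\sc Formations.}

A \emph{formation} is a class of similar algebras closed under homomorphic
images and finite subdirect products. Retracts are homomorphic images, so
Theorem~\ref{main} has the following consequence, also from \cite{kr}.

\begin{corollary}
If all members of a formation are supernilpotent for the $2$-term higher
commutator, then the formation is closed under subalgebras.
\end{corollary}

\subsection{\sc Inverse images versus generated subalgebras.}

Kearnes and Rasstrigin take the set $\Gamma$ of those generators of the cube
algebra whose last entry is in $B$. They prove a three-part claim about
$\Gamma$, transfer each part to $\langle\Gamma\rangle$, and then interpret
$\langle\Gamma\rangle$ as the graph of a homomorphism onto $\mathbb B$.

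We use the inverse image of $\mathbb B$ under the last projection instead.
This removes $\Gamma$, the first two parts of the claim, the passage to
$\langle\Gamma\rangle$, and the graph. The inverse image is a subalgebra and
maps to $\mathbb B$ by its definition, and surjectivity comes with the right
inverse. Two ideas of \cite{kr} remain: constant cubes give the right
inverse, and a generator separating a vertex from the last vertex gives
subdirectness. Our proof is therefore a simplification within their
framework, and is not independent of it.

The two constructions can produce different algebras. Take the nonnegative
integers under addition, with $B$ the even ones and $c=1$, and list the
vertices of the square as $00,01,10,11$. The inverse image contains
$(0,0,1,1)+(0,1,0,1)=(0,1,1,2)$. This tuple is not in
$\langle\Gamma\rangle$, whose members with first entry $0$ have only even
entries.

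\section{The proof of Theorem~\ref{main}}

We first recall the definition of supernilpotence used in \cite{kr}. For
background on the algebra of cubes and the $2$-term condition, see
\cite{oprsal,moorhead}.

Fix $c\geq 0$. Let $Q=\{0,1\}^{c+1}$, let $\one=(1,\ldots,1)$ be its last
vertex, and let $E=Q\setminus\{\one\}$. For $u,v\in A$ and
$1\leq i\leq c+1$, define $g_i(u,v)\in A^Q$ by
\[
g_i(u,v)_\sigma=
\begin{cases}
u&\text{if }\sigma_i=0,\\
v&\text{if }\sigma_i=1.
\end{cases}
\]
Given a congruence $\theta$ of $\mathbb A$, let $M(\theta)\leq\mathbb A^Q$ be
generated by all $g_i(u,v)$ with $(u,v)\in\theta$. The congruence $\theta$ is
\emph{supernilpotent of class at most $c$} for the $2$-term higher commutator
if any two members of $M(\theta)$ that agree on $E$ are equal. The algebra
$\mathbb A$ is \emph{supernilpotent} if this holds for its universal
congruence $1_{\mathbb A}$ and some $c$.

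An arbitrary $\theta$ takes no more work than $1_{\mathbb A}$, so we prove
the more general \cite[Theorem~3.1]{kr}.

\begin{theorem}\label{base}
Suppose that the congruence $\theta$ of $\mathbb A$ is supernilpotent of
class at most $c$ for the $2$-term higher commutator, and that
$\mathbb B\leq\mathbb A$ meets every $\theta$-class. Then $\mathbb B$ is a
retract of a subdirect power of $\mathbb A$ with $2^{c+1}-1$ factors.
\end{theorem}

\begin{proof}
The inverse image of $\mathbb B$ under the homomorphism $t\mapsto t_{\one}$
is the subalgebra
\[
\mathbb D=\{t\in M(\theta)\mid t_{\one}\in B\}.
\]
This homomorphism retracts $\mathbb D$ onto $\mathbb B$, with right inverse
$b\mapsto g_1(b,b)=(b,\ldots,b)$. By supernilpotence, restriction to $E$
embeds $\mathbb D$ in $\mathbb A^E$. The embedding is subdirect: given
$\sigma\in E$ and $a\in A$, choose $i$ with $\sigma_i=0$ and $b\in B$ with
$(a,b)\in\theta$; then $g_i(a,b)$ lies in $\mathbb D$ and has entry $a$ at
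$\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\theta=1_{\mathbb A}$, whose only class contains $B$.
\end{proof}

\section{An example}

One might hope to simplify further by using fewer coordinates than the cube
provides. We show that in general this cannot be done. For $c\geq 1$ let
\[
\mathbb A=\langle\mathbb Z_4;+,f,2\rangle,
\qquad f(x_1,\ldots,x_c)=2x_1\cdots x_c,
\]
where $2$ is a nullary operation. These expansions of $\mathbb Z_4$ are known
from the work of Bulatov \cite{bulatov}. Let $\mathbb B$ be the subalgebra on
$\{0,2\}$, and note that $f$ is identically $0$ on $\mathbb B$.

\begin{theorem}\label{example}
\mbox{}
\begin{enumerate}
\item $\mathbb A$ is supernilpotent of class at most $c$ for the $2$-term
higher commutator.
\item If $\mathbb D\leq\mathbb A^m$ is subdirect and there is a homomorphism
$h\colon\mathbb D\to\mathbb B$, then $m\geq 2^{c+1}-1$.
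\end{enumerate}
\end{theorem}

For Item~(1), consider the functions $Q\to\mathbb Z_4$ of the form $p+2q$,
where $p$ and $q$ are integer polynomials in $\sigma_1,\ldots,\sigma_{c+1}$
of degree at most $1$ and at most $c$, respectively. They form a subalgebra
of $\mathbb A^Q$, because
\[
f(p_1+2q_1,\ldots,p_c+2q_c)=2p_1\cdots p_c.
\]
This subalgebra contains each $g_i(u,v)=u+(v-u)\sigma_i$, so it contains
$M(1_{\mathbb A})$. A monomial of degree at most $c$ omits some variable, so
its alternating sum over $Q$ is zero. Hence every $t\in M(1_{\mathbb A})$
satisfies
\[
\sum_{\sigma\in Q}(-1)^{\sigma_1+\cdots+\sigma_{c+1}}\,t_\sigma=0,
\]
and this determines $t_{\one}$ from the other entries.

Item~(2) rests on the classical bound for the minimum distance of the dual of
a Reed--Muller code \cite[Chapter~13]{ms}. We include the standard argument.

\begin{claim}\label{rm}
Let $T$ be a nonempty subset of $\mathbb F_2^N$, with $N$ finite. If every
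polynomial over $\mathbb F_2$ of degree at most $k$ has sum $0$ over $T$,
then $|T|\geq 2^{k+1}$.
\end{claim}

\begin{proof}
The constant polynomial $1$ shows that $|T|$ is even, so $|T|\geq2$. This
settles $k=0$. If $k>0$, choose a variable $x$ that is not constant on $T$,
and split $T$ into two nonempty parts according to the value of $x$. For $r$
of degree at most $k-1$, the sums of $r$ over the two parts are the sums of
$xr$ and $(1+x)r$ over $T$, so both vanish. By induction each part has at
least $2^k$ elements.
\end{proof}

Now let $\mathbb D$ and $h$ be as in Item~(2). The restriction of $h$ to the
$\mathbb F_2$-space $D\cap B^m$ is linear, so it extends linearly to $B^m$.
Thus there is a set $S\subseteq\{1,\ldots,m\}$ with
\[
h(d)=\sum_{j\in S}d_j\qquad\text{for all } d\in D\cap B^m.
\]
Since $h$ preserves the constant $2$, the size of $S$ is odd. For
$d^1,\ldots,d^c\in D$, the tuple $f(d^1,\ldots,d^c)$ lies in $D\cap B^m$, and
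$h$ sends it to $0$ because $f$ vanishes on $\mathbb B$. Therefore
\begin{equation}\label{even}
\sum_{j\in S}d^1_j\cdots d^c_j\equiv 0\pmod 2.
\end{equation}
Repetitions among the $d^i$ are allowed, so the same holds for products of
any number of factors from $1$ to $c$.

Put $v_j=(d_j\bmod 2)_{d\in D}\in\mathbb F_2^D$. By subdirectness, no $v_j$
is zero. Let $T$ consist of the zero vector together with the vectors that
equal $v_j$ for an odd number of $j\in S$. For any polynomial $r$ over
$\mathbb F_2$,
\[
\sum_{v\in T}r(v)=r(0)+\sum_{j\in S}r(v_j).
\]
The right side vanishes for $r=1$ because $|S|$ is odd, and for monomials of
degree between $1$ and $c$ by \eqref{even}. Claim~\ref{rm} now gives
$m+1\geq|T|\geq 2^{c+1}$, which proves Item~(2). \qed

\end{document}
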